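\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf PT-invariant Solutions of Real Nonlinear Equations:
A General Proof and Its Exceptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.4in}
\noindent{\bf Abstract:}

Khare and Saxena found in many examples that a real nonlinear equation with
$\sech x$ or $\dn(x,m)$ solutions also has the PT-invariant solutions
$\sech x\pm i\tanh x$ and their periodic counterparts, and they asked whether
this holds in general. We prove it for long waves of continuous or discrete
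polynomial systems of any order, range, degree and number of fields, provided
a nondegeneracy condition holds and the $\dn$ waves exist for infinitely many
moduli $m$. No finite set of moduli is enough. In particular the statement for
$\sech x$ alone is false, even for Hamiltonian equations. For semilinear
equations we show that a family of $\sech x$ solitons forces the PT-invariant
solutions up to fifth order and at no higher order. For nearest neighbour
lattices it forces them at degree three but not at degree five. The statement
for $\sech^2x$ has no exceptions.

\section{Introduction}

Exact solutions of nonlinear equations are usually found one model at a time,
since known solutions cannot be added to give new ones. A rule that deduces one
solution from another, whatever the model, is therefore valuable. Khare and
Saxena \cite{ks} proposed such a rule, based on PT symmetry \cite{ben}. It says
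that a solution $\sech x$ of a real equation is accompanied by solutions
$\sech x\pm i\tanh x$, and that $\dn$ and $\cn$ are accompanied by
$\dn\pm i\sqrt m\sn$ and $\cn\pm i\sn$. Similar statements are made for
$\sech^2x$ and $\dn^2$. We call these complex solutions the \emph{partners} of
the real ones. The amplitude, the width and a linear coefficient or velocity
may be readjusted in passing to the partner, as is already necessary for the
$\phi^4$ equation. The evidence in \cite{ks} consists of nine models. The
authors asked for a general proof, for possible exceptions, and for the
underlying reason.

Many more examples have been found since \cite{ks2,ks3,ks4,raju}. Cen and
Fring \cite{cf} recognized the hyperbolic KdV partner as a soliton with an
imaginary phase, and derived the periodic KdV partners from the Miura map; see
also \cite{msp}. The reality of the conserved charges of complex KdV solitons
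was explained in \cite{ccf}. All these results concern particular equations,
and we know of no earlier theorem that says when the rule is valid.

The purpose of this paper is to supply such theorems. We show that the $\dn$
and $\cn$ waves and all their partners are translates of one function, which
depends analytically on two constants $(a,E)$. From this we prove that, in a
nondegenerate system, long $\dn$ waves of infinitely many moduli force all the
long partners (Theorem~\ref{main}). Neither integrability nor the explicit
form of the system is used. We then show that the word ``infinitely'' cannot be
dropped, and we determine when solitons alone suffice
(Theorems~\ref{pos}--\ref{lat}).

Further, we treat the $\sech^2x$ family. Two of its three partners always
exist, up to an additive constant (Theorem~\ref{sq}). The third follows from
Theorem~\ref{main}, and it shows that nondegeneracy cannot be dropped either.
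Coupled models are discussed last.

We borrow three tools: the imaginary shift of \cite{cf}, the reduction of an
equation by an auxiliary elliptic equation, as in \cite{zhou}, and the
comparison of poles, as in \cite{kls}. The properties of Jacobi functions that
we use are in Chapter 16 of \cite{as}.

\section{Solutions in Terms of $\sech x\pm i\tanh x$ and Their Periodic
Counterparts}

We begin with the $\phi^4$ equation, whose solutions serve as profiles for all
the other models. We then prove the general result, and test its hypothesis on
continuum and on discrete equations.

\subsection{$\phi^4$ Field Theory}

Consider
\be\label{ode}
\phi'^2=E+a\phi^2-\phi^4\,,\qquad \phi''=a\phi-2\phi^3\,.
\ee
Let $\beta>0$ and $0<m\le1$, and let the Jacobi functions have argument
$(\beta x,m)$. The following waves solve Eq.~(\ref{ode}) provided $a$ and $E$
are as listed:
\be\label{tab}
\renewcommand{\arraystretch}{1.3}
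\begin{array}{llll}
 &\phi & a & E\\ \hline
{\rm I} &\beta\dn & (2-m)\beta^2 & -(1-m)\beta^4\\
{\rm II} &\beta\sqrt m\cn & (2m-1)\beta^2 & m(1-m)\beta^4\\
{\rm III} &\frac12\beta(\dn\pm i\sqrt m\sn) & \frac12(1-2m)\beta^2
 & -\frac1{16}\beta^4\\
{\rm IV} &\frac12\beta\sqrt m(\cn\pm i\sn) & \frac12(m-2)\beta^2
 & -\frac1{16}m^2\beta^4
\end{array}
\ee
Rows I and II are classical, and rows III and IV are the waves of \cite{ks}.
To check row III, note that $w=\dn+i\sqrt m\sn$ obeys $w'=i\sqrt m\,w\cn$ and
$w-1/w=2i\sqrt m\sn$. For row IV, $w=\cn+i\sn$ obeys $w'=iw\dn$ and
$w-1/w=2i\sn$.

For $m<1$ the four rows fill the four regions into which the curves $E=0$ and
$E=-a^2/4$ cut the real $(a,E)$ plane. At $m=1$, rows I and II give the soliton
$\beta\sech\beta x$, which lies on the first curve. Rows III and IV give its
partner $\frac12\beta(\sech\beta x\pm i\tanh\beta x)$, which lies on the second.

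For complex $(a,E)$ define $g$ and $\Phi$ by
\be\label{g}
g''=ag-2Eg^3\,,\quad g(0)=0\,,\quad g'(0)=1\,,\qquad
\Phi(z;a,E)=\frac{i}{g(z)}\,.
\ee
At $a=E=0$ we have $g=z$ and $\Phi=i/z$. By analytic dependence on parameters,
$g$ is holomorphic in $(z,a,E)$ for $z$ in any prescribed disc once $(a,E)$ is
small enough.

\begin{lemma}\label{one}
Each wave in (\ref{tab}), taken with the upper sign, equals
$\Phi(x+iK'/\beta;a,E)$. Here $K'=K(1-m)$, and $K$ is the complete elliptic
integral of the first kind.
\end{lemma}

\begin{proof}
At $-iK'$ the functions $\sqrt m\sn$, $\sqrt m\cn$ and $\dn$ have simple poles
with residues $1$, $i$ and $i$. So each wave has residue $i$ at $-iK'/\beta$.
The function $f(z)=i/\phi(z-iK'/\beta)$ then has $f(0)=0$ and $f'(0)=1$, and
Eq.~(\ref{ode}) gives $f'^2=1+af^2-Ef^4$. Differentiating, we find $f=g$.
\end{proof}

\begin{lemma}\label{uniq}
Fix a row of (\ref{tab}), and let $H(a,E)$ be holomorphic in a bidisc about the
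origin. Suppose that for each of infinitely many $m$, $H$ vanishes on that row
along a sequence $\beta\to0$. Then $H\equiv0$. If $H$ is a polynomial, any
infinite set of $\beta$ may replace each sequence.
\end{lemma}

\begin{proof}
Give $a$ weight 2 and $E$ weight 4. The part of the Taylor series of $H$ of
weight $2k$ is $H_k=a^kP_k(E/a^2)$, with $P_k$ a polynomial. On the row we have
$(a,E)=(a_m\beta^2,E_m\beta^4)$, so $H=\sum_k\beta^{2k}H_k(a_m,E_m)$. Hence
$H_k(a_m,E_m)=0$ for infinitely many $m$. Since $E_m/a_m^2$ is a nonconstant
rational function of $m$, each $P_k$ has infinitely many zeros.
\end{proof}

\subsection{A General Continuum or Discrete Model}

Take any real autonomous system with polynomial nonlinearities. Look for a
static or travelling wave in which every field is a real polynomial in one
profile $\phi$. The result is a system
\be\label{F}
F[\phi;\theta]=0\,,
\ee
where $\theta\in\mathbb R^p$ lists the adjustable constants, such as
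amplitudes, velocity and couplings. Each of the finitely many components of $F$
is a real polynomial in $\theta$ and in finitely many quantities
$\phi^{(j)}(x+h)$, with $h$ real. Rational nonlinearities are included by
clearing denominators.

We impose Eq.~(\ref{F}) for all real $x$. For a static wave (\ref{tab}) on a
lattice, this follows from its validity at the integers if $m=1$ or if $\beta$
is small. Indeed, for $m=1$, $F$ is rational in $e^{\beta x}$. For $m<1$ it is
elliptic, with a bounded number of poles in a period cell that contains at
least $2\pi/\beta$ integers.

We call $\theta_0\in\mathbb R^p$ \emph{nondegenerate} if the $p$ vector
functions $(\partial F/\partial\theta_k)[i/z;\theta_0]$ of $z$ are linearly
independent over $\mathbb C$. This test involves only rational functions.

\begin{theorem}\label{main}
Let $\theta_0$ be nondegenerate, and fix one row of (\ref{tab}). Suppose that
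for each of infinitely many $m$ there are sequences $\beta_n\to0$ and
$\theta_n\to\theta_0$, with $\theta_n$ real, such that the wave with parameters
$(\beta_n,m)$ solves Eq.~(\ref{F}) at $\theta=\theta_n$. Then there are
$\beta_0>0$ and a real analytic $\mathbb R^p$-valued function $\Theta(a,E)$,
with $\Theta(0,0)=\theta_0$, such that the waves of all four rows solve
Eq.~(\ref{F}), for both signs, all $0<m\le1$ and all $0<\beta<\beta_0$,
provided $\theta=\Theta(a,E)$.
\end{theorem}

\begin{proof}
Let $U$ be the disc $|z-i|<1/2$. For $z\in U$ and real $h$ we have
$|z+h|>1/2$. So there is a bidisc $\Delta$ about $a=E=0$ such that
\[
\mathcal F(z;\theta,a,E)=F[\Phi(\cdot\,;a,E);\theta](z)
\]
is holomorphic on $U\times\mathbb C^p\times\Delta$.

For real $\theta$, complex conjugation preserves Eq.~(\ref{F}) and exchanges
the two signs in (\ref{tab}). We may thus use the upper sign throughout. The
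waves are meromorphic in the whole plane. By Lemma~\ref{one} and the identity
theorem, a wave with $(a,E)\in\Delta$ solves Eq.~(\ref{F}) if and only if
$\mathcal F(z;\theta,a,E)=0$ for all $z\in U$. Letting $n\to\infty$ in the
hypothesis gives $\mathcal F(z;\theta_0,0,0)=0$.

By nondegeneracy we can choose $p$ points $z_l\in U$ and components $j_l$ such
that the functions $\mathcal F_{j_l}(z_l;\theta,a,E)$, $l=1,\dots,p$, have an
invertible Jacobian in $\theta$ at $(\theta_0,0,0)$. By the implicit function
theorem, their common zeros near this point form the graph of a holomorphic map
$\theta=\Theta(a,E)$. We shrink $\Delta$ so that $\Theta$ is defined on it. For
each of the given $m$, and for large $n$, we then have
$\theta_n=\Theta(a_n,E_n)$, where $(a_n,E_n)$ belongs to $(\beta_n,m)$.

Now fix any $z\in U$. Both
\[
\mathcal F\bigl(z;\Theta(a,E),a,E\bigr)\qquad\mbox{and}\qquad
\Theta(a,E)-\overline{\Theta(\bar a,\bar E)}
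\]
are holomorphic in $(a,E)$ and vanish at all these points $(a_n,E_n)$. By
Lemma~\ref{uniq} they vanish on $\Delta$. So $\Theta$ solves the full system,
and it is real for real $(a,E)$. Finally, $|a|\le2\beta^2$ and $|E|\le\beta^4$
in every row, so $(a,E)\in\Delta$ for small $\beta$, uniformly in $m$.
\end{proof}

For one field the hypotheses can be read off from the continuum limit. Consider
\be\label{N}
N[u]=\lambda u^{(\sigma)}\,,\qquad\sigma=0\ \mbox{or}\ 1\,,
\ee
with an adjustable real constant $\lambda$. For $\sigma=0$, $\lambda$ is a mass
term or a frequency. For $\sigma=1$ it is the velocity of a travelling wave of
$u_t+N[u]=0$. Let $N=P/Q$, where $P$ is an odd and $Q$ an even real polynomial
in finitely many $u^{(j)}(x+h)$, and $Q(0)=1$. Let $N$ acquire the factor
$(-1)^\sigma$ under $x\to-x$, so that the equation is PT-invariant. Give
$u^{(j)}$ the weight $j+1$. Taylor expansion in $u$ and in the shifts gives
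\be\label{lw}
N[u]=\partial_x^\sigma\bigl(\ell_0u+\ell u''+cu^3\bigr)
+\mbox{terms of weight at least }5+\sigma\,.
\ee
The four models of Section 2 of \cite{ks} are of this type.

\begin{corollary}\label{scalar}
Let $\ell c\neq0$. Suppose that for each of infinitely many $m$, Eq.~(\ref{N})
has a sequence of real nonzero solutions $A\dn(\beta x,m)$ with $A,\beta\to0$.
Then for every wave $\phi$ in (\ref{tab}) with $\beta$ small, Eq.~(\ref{N}) has
a solution $u=r\phi$ with $r>0$ and $\lambda$ real.
\end{corollary}

\begin{proof}
Put $w(y)=\dn(y,m)$ and $y=\beta x$. A monomial with $k$ factors and $j$
derivatives contributes a multiple of $A^k\beta^j$, and $j\ge\sigma$ by parity.
Hence Eq.~(\ref{N}), divided by $A\beta^\sigma$, reads
\[
\partial_y^\sigma\bigl[(\ell_0+\ell a-\lambda)w+(cA^2-2\ell\beta^2)w^3\bigr]
=O\bigl((A^2+\beta^2)^2\bigr)\,.
\]
The functions $\partial_y^\sigma w$ and $\partial_y^\sigma w^3$ are linearly
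independent. Therefore $\lambda\to\ell_0$ and $A^2/\beta^2\to2\ell/c$, which
must be positive.

Take $\theta=(\rho,\lambda)$ with $\rho=r^2$, and
$F=P[r\phi]/r-\lambda Q[r\phi]\phi^{(\sigma)}$. This is a polynomial in $\rho$.
At $\phi=i/z$ and $\theta_0=(2\ell/c,\ell_0)$, Eq.~(\ref{lw}) shows that
$\partial_\lambda F$ and $\partial_\rho F$ have the exact orders
$z^{-1-\sigma}$ and $z^{-3-\sigma}$ as $z\to\infty$. So $\theta_0$ is
nondegenerate, and Theorem~\ref{main} applies. For small $\beta$ we have
$\rho>0$, and $Q[r\phi]$ is close to 1 on the real line.
\end{proof}

We add two remarks.

\begin{enumerate}

\item If $N=L+C$ is the sum of a linear part and a cubic part, as in Section 2
of \cite{ks}, the conclusion extends to large $\beta$. Fix a row and $m$.
Regard $L[\phi]$, $C[\phi]$ and $\phi^{(\sigma)}$ as vectors in the real
Hilbert space $L^2([0,1],\mathbb C)$. They are real analytic in $\beta>0$.
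Their Gram determinant vanishes for small $\beta$, and so for all $\beta$. The
Gram determinant of the last two is nonzero for small $\beta$, since $c\ne0$,
so its zeros are isolated. Away from these zeros
$L[\phi]+r^2C[\phi]=\lambda\phi^{(\sigma)}$ has a real solution
$(r^2,\lambda)$, analytic in $\beta$. Thus the partner exists for all $\beta$
outside a discrete set. Its PT eigenvalue is the sign of $r^2$.

\item The proof of Theorem~\ref{main} also covers the real points $(a,E)$ that
are missing from (\ref{tab}). They give the PT-invariant profiles $i/(x+iy)$,
$i\beta\csc\beta(x+iy)$ and $i\beta\cot\beta(x+iy)$, for any real $y\neq0$.

\end{enumerate}

\subsection{Higher Order $\phi^4$ and mKdV Equations}

We now ask how many real solutions are needed. Let $n=2d+\sigma\ge2$. We call
Eq.~(\ref{N}) \emph{semilinear of order} $n$ if $N$ is $u^{(n)}$ plus a real
combination of other monomials in $u,u',u'',\dots$ of weight at most $n+1$,
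with the two parities assumed above. We call it \emph{scale invariant} if all
the monomials of $N$ have weight $n+1$.

Put $u=r\phi$ and $\rho=r^2$, and remove the derivatives by Eq.~(\ref{ode}).
This gives
\be\label{red}
N[r\phi]=r\phi^{(\sigma)}\sum_{k=0}^dp_k(\rho;a,E)\,\phi^{2k}\,,
\ee
with real polynomials $p_k$. Since $\phi$ is not constant, $r\phi\ne0$ is a
solution if and only if
\be\label{cond}
p_1=\dots=p_d=0\,,\qquad\lambda=p_0\,.
\ee
Eq.~(\ref{ode}) is homogeneous when $a$ and $E$ have weights 2 and 4. So $p_k$
has weight at most $2(d-k)$ in $(a,E)$, with equality in every term if $N$ is
scale invariant. From
\be\label{pow}
(\phi^k)''=k(k-1)E\phi^{k-2}+k^2a\phi^k-k(k+1)\phi^{k+2}
\ee
we get by induction
\be\label{der}
\phi^{(2d)}=(-1)^d(2d)!\Bigl[\phi^{2d+1}-\frac{2d+1}6\,a\phi^{2d-1}
+\mbox{lower powers}\Bigr]\,.
\ee
Thus $p_d$ depends only on $\rho$, has degree at most $d$, and has
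$p_d(0)\neq0$.

We call the equation \emph{complete} if, for some $\rho>0$, the polynomials
$p_1,\dots,p_d$ vanish identically in $(a,E)$. A complete equation has the
solution $\sqrt\rho\,\phi$ for every wave in (\ref{tab}), with no restriction
on $\beta$, provided $\lambda=p_0(\rho;a,E)$.

\begin{theorem}\label{pos}
A semilinear equation of order $n$ is complete if it has real nonzero solutions
as in any one of the following cases.
\begin{enumerate}
\item[(a)] $n\le3$, and there is one solution $A\sech\beta x$.
\item[(b)] $n\le5$, and there are three such solutions with distinct $\beta$.
\item[(c)] There are solutions $A\dn(\beta x,m)$ for infinitely many $m$, each
with infinitely many $\beta$.
\item[(d)] The equation is scale invariant, and there are $q+1$ solutions
$A\dn(\beta x,m)$ with distinct $m\in(0,1]$ and equal $|A|/\beta$, where
$q=\lfloor(n-2)/4\rfloor$.
\end{enumerate}
\end{theorem}

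\begin{proof}
In each case $\rho=A^2/\beta^2$ is a root of $p_d$.

(a) Here $d=1$, and $p_1(\rho)=0$ is the only condition.

(b) We may take $d=2$. Since $p_2$ has at most two roots, two of the solitons
have the same $\rho$. The polynomial $p_1$ has weight at most 2, so it is
independent of $E$ and of degree at most one in $a$. It vanishes at two values
of $a=\beta^2$, and hence identically.

(c) Since $p_d$ has finitely many roots, one root occurs for infinitely many
$m$, each with infinitely many $\beta$. Apply Lemma~\ref{uniq} to
$p_1,\dots,p_d$ at that root.

(d) For $k\ge1$ we have $p_k=a^{d-k}P_k(E/a^2)$, with
$\deg P_k\le\lfloor(d-1)/2\rfloor=q$. In row I the ratio $E/a^2$ equals
\be\label{sm}
s_m=-\frac{1-m}{(2-m)^2}\,,
\ee
which increases strictly from $-1/4$ to $0$. So $P_k$ has $q+1$ zeros and
vanishes.
\end{proof}

As an illustration, consider the fifth order mKdV equation with arbitrary real
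coefficients,
\[
u_t+u_{xxxxx}+b_1u^2u_{xxx}+b_2uu_xu_{xx}+b_3u_x^3+b_4u^4u_x=0\,.
\]
It has the soliton $r\beta\sech[\beta(x-\beta^4t)]$ provided
\[
(b_1+b_2+b_3)r^2=60\,,\qquad 120-(6b_1+2b_2+b_3)r^2+b_4r^4=0\,.
\]
By (d), $r\phi(x-vt)$ is then a solution for every wave in (\ref{tab}), with
$v=a^2+(b_3r^2-12)E$.

The next theorem shows that the orders and the numbers of solutions in
Theorem~\ref{pos} are the best possible. Here and in Section 2.4, a statement
that a partner does not exist covers every nonzero complex amplitude, every
$\beta>0$ and every $\lambda$.

\begin{theorem}\label{neg}
(a) For $n=4$ and $n=5$ there is a semilinear equation with two solitons of
different widths and no partner $\sech\beta x\pm i\tanh\beta x$.

(b) Let $n\ge6$, $q=\lfloor(n-2)/4\rfloor$ and $m_1,\dots,m_q\in(0,1]$. There
is a scale invariant semilinear equation of order $n$ that has the solutions
$\beta\dn(\beta x,m_j)$ for all $j$ and all $\beta$, but has no partner
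$\sech\beta x\pm i\tanh\beta x$ and no partner $\dn\pm i\sqrt m\sn$ with
$m\neq1/2$. These properties of the solutions persist when
$\partial_x^\sigma(u''+2u^3)$ is added to $N$.
\end{theorem}

\begin{proof}
It suffices to treat even $n$, since replacing $N$ by $\partial_xN$ only
multiplies $p_k$ by $2k+1$.

(a) Take $N=u''''+72uu'^2+48u^5-u^3$. Then
\[
p_2=24(1-\rho)(1-2\rho)\,,\qquad p_1=(72\rho-20)a-\rho\,.
\]
The solutions of (\ref{cond}) are $(\rho,a)=(1,1/52)$ and $(1/2,1/32)$. Each
gives a soliton with $\beta^2=a$. The partner would need $a=-\beta^2/2<0$.

(b) Now $d\ge3$. Put $D=\partial_x^2+2u^2$ and $\cE=u'^2-uu''-u^4$. For
$u=r\phi$ we have
\be\label{E}
\cE=\rho\bigl[E+(1-\rho)\phi^4\bigr]\,.
\ee
Write $\Pi(s)=\prod_{j=1}^q(s-s_{m_j})=\sum_{j=0}^q\gamma_js^j$, and for a real
constant $\kappa$ set
\be\label{cex}
N=D^du+u^2\sum_{j=0}^q\gamma_j\,\cE^jD^{d-1-2j}u+\kappa\,u^{2d-5}\cE''\,.
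\ee
This is semilinear of order $2d$ and scale invariant. For $u=\phi$ we have
$D\phi=a\phi$ and $\cE=E$. So for $a\neq0$,
\[
N[\phi]=a^d\phi+a^{d-1}\Pi(E/a^2)\,\phi^3\,.
\]
Hence the prescribed $\dn$ waves are solutions. The partners in question have
$a\neq0$ and $E/a^2\le-1/4<s_{m_j}$, so they are not solutions when $\rho=1$.

It remains to exclude all other $\rho$. By Eqs.~(\ref{pow}) and (\ref{E}), the
last term of (\ref{cex}) contributes
\[
\kappa\,\rho^{d-2}(1-\rho)
\bigl(12E\phi^{2d-3}+16a\phi^{2d-1}-20\phi^{2d+1}\bigr)
\]
to $N[r\phi]/r$. Therefore $4ap_d+5p_{d-1}=aW(\rho)$, where the polynomial $W$
does not depend on $\kappa$. By Eq.~(\ref{der}),
\[
W(0)=(-1)^d(2d)!\,(19-10d)/6\neq0\,,
\]
so $W$ has finitely many complex roots. At each root $\rho\neq1$, $p_d(\rho)$
is a nonconstant affine function of $\kappa$. Choose $\kappa$ so that none of
these finitely many values is zero. Then (\ref{cond}) with $a\neq0$ forces
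$\rho=1$.

Finally, adding $u''+2u^3$ adds $a$ to $p_0$ and $2(\rho-1)$ to $p_1$. It
leaves $p_d$ and $p_{d-1}$ unchanged, so the argument still applies.
\end{proof}

Two consequences deserve comment.

\begin{enumerate}

\item After the last addition we have $\ell=1$ and $c=2$, and $q$ can be as
large as we please. So no finite set of moduli suffices in Theorem~\ref{main}
or in Corollary~\ref{scalar}. With $m_1=1$ we obtain, at each order $n\ge6$, an
equation with solitons of every width and no partner
$\sech\beta x\pm i\tanh\beta x$.

\item A Hamiltonian structure does not restore the rule. Let
$H=\frac12\int(u'^2-u^4+\epsilon\cE^2)\,dx$ with $\epsilon\neq0$, so that
\[
N=-\frac{\delta H}{\delta u}
=u''+2u^3+\epsilon\bigl[u\cE''+4u'\cE'+4\cE(u''+u^3)\bigr]\,.
\]
The coefficient of $\phi^5$ in $N[r\phi]/r$ is $36\epsilon\rho(1-\rho)a$, which
forces $\rho=1$ when $a\neq0$. Further,
$N[\phi]=a\phi+4\epsilon E(a\phi-\phi^3)$, which forces $E=0$. So the
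PT-invariant Hamiltonian equation $u_t+\partial_xN=0$ has every mKdV soliton
$\beta\sech[\beta(x-\beta^2t)]$ and none of the partners
$\sech\pm\,i\tanh$.

\end{enumerate}

\subsection{Discrete $\phi^4$ and mKdV Equations}

Now let $N$ in Eq.~(\ref{N}) be a polynomial in $u$ and $u_\pm=u(x\pm1)$. With
$\eta=(-1)^\sigma$, the general cubic $N$ of the required parities is
\be\label{cub}
\begin{split}
N={}&(c_1+k_1u^2)(u_++\eta u_-)+k_2u(u_+^2+\eta u_-^2)
+k_3u_+u_-(u_++\eta u_-)\\
&+k_4(u_+^3+\eta u_-^3)+c_0u+k_5u^3+k_6uu_+u_-\,,
\end{split}
\ee
where $c_0=k_5=k_6=0$ if $\sigma=1$. The real static solutions of this model
were worked out in \cite{kds}, where condition (\ref{tau}) below also appears.

\begin{theorem}\label{lat}
Let $\ell c>0$, and let $\sigma$ be $0$ or $1$. If a cubic nearest neighbour
equation has two solitons $A\sech\beta x$ of different widths, then the
conclusion of Corollary~\ref{scalar} holds. On the other hand, there is a cubic
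equation with one soliton, and a quintic equation with solitons of every width,
neither of which has a partner $\sech\beta x\pm i\tanh\beta x$.
\end{theorem}

\begin{proof}
By Lemma~\ref{one} we may put $u=r\Phi$. For the soliton
$g=\sinh(\beta z)/\beta$, and for its partner $g=\tanh(\gamma z)/\gamma$ with
$\gamma=\beta/2$. In both cases the only real pole of $u$ is $z=0$. In
Eq.~(\ref{N}) with the cubic (\ref{cub}), the triple poles at $z=-1$ and $z=0$
give $k_4=k_5=0$. The double pole at $z=-1$ then gives
\be\label{tau}
k_2+k_3\tau=0\,,\qquad\tau=g(1)/g(2)\,.
\ee
For the soliton $\tau=1/(2\cosh\beta)<1/2$. For the partner
$\tau=(1+\tanh^2\gamma)/2>1/2$.

Two solitons of different widths thus force $k_2=k_3=0$. For general $(a,E)$,
$g$ is a rescaled $\sn$ function with complex parameters. Put $G=g(1)$ and
$G'=g'(1)$. The addition theorem for $\sn$ gives
\be\label{add}
\Phi_\pm=\frac{G'\Phi\pm G\Phi'}{1+G^2\Phi^2}\,,\qquad
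\Phi_+\Phi_-=\frac{\Phi^2-EG^2}{1+G^2\Phi^2}\,.
\ee
Substitution shows that $r\Phi$ is a solution provided
\begin{align*}
r^2&=\frac{2c_1G^2G'}{2k_1G'+k_6(1+EG^4)}\,,
&\lambda&=c_0+2c_1G'-k_6r^2EG^2 &&(\sigma=0),\\
r^2&=c_1G^2/k_1\,, &\lambda&=2c_1G &&(\sigma=1).
\end{align*}
These quantities are real for real $(a,E)$. As $(a,E)\to0$ we have $G,G'\to1$
and $r^2\to2\ell/c>0$. This proves the first statement.

For the exceptions take a small $\epsilon\neq0$ and
\be\label{lex}
N=(u_++\eta u_-)(1+u^2+\epsilon R)\,.
\ee
By Eq.~(\ref{add}), $u=\sinh\beta\,\sech\beta x$ is a solution whenever $R$
vanishes on it.

First let $R=u(u_++u_-)-2u_+u_-\cosh\beta_1$ with $\beta_1>0$. This vanishes
on the soliton with $\beta=\beta_1$. Eq.~(\ref{tau}) now requires
$\tau=1/(2\cosh\beta_1)<1/2$, which excludes the partner.

Next let $R=u^2-(1+u^2)u_+u_-$. If $r^2=G^2$, Eq.~(\ref{add}) gives $R=EG^4$.
So $R$ vanishes on the solitons of every width. For a partner, the double pole
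at $z=-1$ has a coefficient proportional to $[1+u(-1)^2]\,u(-2)$. Since
$u(-2)\neq0$, we need $r^2=G^2$. But then $N$ is a multiple of $u^{(\sigma)}$
plus $\epsilon EG^4(u_++\eta u_-)$, where $EG^4=-\tanh^4\gamma\neq0$. The last
term has a pole at $z=-1$, while $u^{(\sigma)}$ has none. So there is no
partner.
\end{proof}

\section{Solutions in Terms of $\sech^2x\pm i\sech x\tanh x$ and Their
Periodic Counterparts}

Here the hyperbolic partner and the partner $\dn^2\pm im\sn\cn$ are imaginary
translates of real waves. The partner $\dn^2\pm i\sqrt m\sn\dn$ calls for
Theorem~\ref{main}.

\subsection{A General Continuum or Discrete Model}

The following theorem extends to all systems the observation made for the KdV
soliton in \cite{cf}.

\begin{theorem}\label{sq}
Suppose that an autonomous polynomial system, continuous or discrete, has the
solution $u_j=A_j\dn^2(y,\mu)+B_j$, where $y=\beta(x-vt)$ ranges over
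$\mathbb R$ and $0<\mu\le1$. Put $k=\sqrt\mu$, $m=4k/(1+k)^2$ and $Y=(1+k)y$.
Then the same system, with the same coefficients and velocity, has the
solutions
\be\label{sqp}
u_j=\frac{A_j}2\Bigl\{(1+k)^2\bigl[\dn^2(Y,m)\pm im\sn(Y,m)\cn(Y,m)\bigr]
+1-\mu\Bigr\}+B_j\,.
\ee
In particular $A_j\sech^2y+B_j$ is always accompanied by
$2A_j(\sech^22y\pm i\sech2y\tanh2y)+B_j$.
\end{theorem}

\begin{proof}
By the identity theorem we may replace $y$ by $y\mp iK'/2$, where
$K'=K(1-\mu)$. Write $s,c,d$ for $\sn,\cn,\dn$ at $(y,\mu)$. The addition
theorem gives
\[
\dn(y\mp iK'/2,\mu)=\sqrt{1+k}\;\frac{d\pm iksc}{1+ks^2}\,.
\]
The Landen transformation states that
\[
\sn(Y,m)=\frac{(1+k)s}{1+ks^2}\,,\quad \cn(Y,m)=\frac{cd}{1+ks^2}\,,\quad
\dn(Y,m)=\frac{1-ks^2}{1+ks^2}\,.
\]
We square the first formula and use
$2(d^2-k^2s^2c^2)=(1+k)(1-ks^2)^2+(1-k)(1+ks^2)^2$. This gives
Eq.~(\ref{sqp}).
\end{proof}

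\subsection{Equations of KdV Type}

The remaining partner is the square of row III, since for that row
\be\label{sq3}
\phi^2=\tfrac12\beta^2\bigl(\dn^2\pm i\sqrt m\sn\dn-\tfrac12\bigr)\,.
\ee
Consider $N[u]=\lambda u'$ with $N=P/Q$ and $Q(0)=1$. We still require $N$ to
change sign under $x\to-x$, but we impose no parity in $u$. If $u^{(j)}$ is now
given the weight $j+2$, then
\[
N[u]=\partial_x\bigl(\ell_0u+\ell u''+cu^2\bigr)
+\mbox{terms of weight at least }7\,.
\]

\begin{corollary}\label{kdv}
Let $\ell c\neq0$. Suppose that for each of infinitely many $m$ there is a
sequence of real nonzero solutions $A\dn^2(\beta x,m)$ with $A,\beta\to0$. Then
for every wave $\phi$ in (\ref{tab}) with $\beta$ small there is a solution
$u=r\phi^2$, with $r\neq0$ and $\lambda$ both real.
\end{corollary}

\begin{proof}
As in Corollary~\ref{scalar}, and with the help of Eq.~(\ref{pow}), the
equation becomes
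\[
\partial_y\bigl[(\ell_0+4\ell a-\lambda)w^2+(cA-6\ell\beta^2)w^4\bigr]
=O\bigl((|A|+\beta^2)^2\bigr)\,.
\]
So $(A/\beta^2,\lambda)\to\theta_0=(6\ell/c,\ell_0)$. Take
$\theta=(r,\lambda)$ and $F=P[r\phi^2]/r-\lambda Q[r\phi^2](\phi^2)'$, which is
a polynomial because $P(0)=0$. At $\phi=i/z$ and $\theta=\theta_0$, the
functions $\partial_\lambda F$ and $\partial_rF$ have the exact orders $z^{-3}$
and $z^{-5}$ as $z\to\infty$. Hence Theorem~\ref{main} applies.
\end{proof}

For $u_t+u_{xxx}-6uu_x=0$ we get $r=-2$ and $\lambda=4a$. A Galilean shift
removes the constant in Eq.~(\ref{sq3}) and gives the velocity $(5-4m)\beta^2$
found in \cite{ks}.

\subsection{$\phi^3$ Field Theory}

This model shows that nondegeneracy is needed in Theorem~\ref{main}. Consider
$u''=\lambda u+bu^2$ with $b\neq0$. By Eq.~(\ref{pow}), $u=r\phi^2+B$ with
$r\neq0$ is a solution if and only if
\be\label{phi3}
br=-6\,,\qquad\lambda+2bB=4a\,,\qquad\lambda^2=16(a^2+3E)\,.
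\ee
In row I we have $\lambda^2=16(1-m+m^2)\beta^4>0$. So real $\dn^2$ waves exist
for all $m$ and $\beta$, and $\theta=(r,B,\lambda)$ tends to $(-6/b,0,0)$ as
$\beta\to0$. In row III, however, $\lambda^2=(1-16m+16m^2)\beta^4$. This
expression occurs under a square root in \cite{ks}, and it is negative for
$|m-1/2|<\sqrt3/4$. For these moduli no real $\phi^3$ equation has the partner.
The only hypothesis of Theorem~\ref{main} that fails is nondegeneracy. Indeed,
for $F=u''-\lambda u-bu^2$, the derivatives $\partial_BF=-2bu$ and
$\partial_\lambda F=-u$ at the limit point are proportional.

\section{PT-Invariant Solutions in Coupled Models}

Theorems~\ref{main} and \ref{sq} allow any number of fields. In particular,
Theorem~\ref{sq} applies as it stands to coupled KdV equations. We now verify
nondegeneracy for two other classes.

\subsection{Coupled Models of $\phi^4$ Type}

Consider $N_j[u_1,\dots,u_J]=\lambda_ju_j$ for $j=1,\dots,J$, with adjustable
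$\lambda_j$. Let each $N_j$ be a real polynomial in the fields and their
derivatives and shifts. Let it be invariant under $x\to-x$, odd in $u_j$ and
even in each of the other fields. Then
\[
N_j=\ell_{0j}u_j+\ell_ju_j''+u_j\sum_kc_{jk}u_k^2
+\mbox{terms of higher weight}\,.
\]

\begin{corollary}
Let the matrix $(c_{jk})$ be invertible, and let the solution $\rho^0$ of
$\sum_kc_{jk}\rho^0_k=2\ell_j$ have no zero entry. Suppose that for each of
infinitely many $m$ there is a sequence of real solutions
$u_j=A_j\dn(\beta x,m)$ with all $A_j\neq0$ and with $A_j,\beta\to0$. Then for
every wave $\phi$ in (\ref{tab}) with $\beta$ small there is a solution
$u_j=r_j\phi$ with all $r_j>0$ and all $\lambda_j$ real.
\end{corollary}

\begin{proof}
The expansion used for Corollary~\ref{scalar} gives $\lambda_j\to\ell_{0j}$ and
$\sum_kc_{jk}A_k^2-2\ell_j\beta^2=O((\beta^2+\sum_kA_k^2)^2)$. Hence
$A_j^2/\beta^2\to\rho^0_j>0$. Take $F_j=N_j/r_j-\lambda_j\phi$, and let
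$\theta$ consist of the $\lambda_j$ and the $\rho_j=r_j^2$. At $\phi=i/z$ we
have $\partial F_j/\partial\lambda_k=-\delta_{jk}\,i/z$ and
$\partial F_j/\partial\rho_k=c_{jk}(i/z)^3+O(z^{-5})$. These $2J$ vector
functions are linearly independent, so Theorem~\ref{main} applies.
\end{proof}

\subsection{Coupled Models of KdV-mKdV Type}

The mixed model of \cite{ks} is
\[
u_t+u_{xxx}+6uu_x+2\alpha uvv_x=0\,,\qquad
v_t+v_{xxx}+6v^2v_x+\gamma vu_x=0\,.
\]
For $u=r_1\phi^2+B$ and $v=r_2\phi$, moving with velocity $\lambda$, the two
left sides are
\begin{align*}
F_1&=(\phi^2)'\bigl[r_1(6r_1+\alpha r_2^2-12)\phi^2+r_1(4a-\lambda)
+B(6r_1+\alpha r_2^2)\bigr]\,,\\
F_2&=r_2\phi'\bigl[(6r_2^2+2\gamma r_1-6)\phi^2+a-\lambda\bigr]\,.
\end{align*}
Take $\theta=(r_1,r_2,B,\lambda)$. Let $\theta_0$ be a real point with
$B=\lambda=0$, $6r_1+\alpha r_2^2=12$, $3r_2^2+\gamma r_1=3$ and $r_1r_2\neq0$.
At $\phi=i/z$, the derivatives of $(F_1,F_2)$ in $B$ and $\lambda$ are
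independent vectors of the orders $(z^{-3},z^{-2})$. The derivatives in $r_1$
and $r_2$ have the orders $(z^{-5},z^{-4})$, and they are independent provided
$\alpha\gamma\neq18$. So $\theta_0$ is then nondegenerate.

Now add to either equation any real polynomial terms of higher weight, where
$u$ has weight 2, and $v$ and $\partial_x$ have weight 1. This does not change
these leading coefficients. Hence, in every such model, $(\dn^2,\dn)$ waves of
infinitely many moduli with $\beta\to0$ and $\theta\to\theta_0$ force all the
partners in both fields, for small $\beta$.

\section{Summary and Conclusions}

We have answered the question raised in \cite{ks} about the generality of the
PT-invariant partners. The real waves fill two regions of the $(a,E)$ plane,
and their partners fill the other two. In a nondegenerate model the conditions
for a long wave to be a solution are analytic in $(a,E)$, so they pass from one
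region to all four. This is the reason that the partners occur in integrable
and nonintegrable models alike.

Solitons occupy only the line $E=0$, and $\sech x\pm i\tanh x$ does not lie on
it. For semilinear equations of order at most five the constant $E$ can affect
only the velocity or the mass term, and three solitons are enough. From order
six onwards it can also enter the nonlinear terms, and the rule fails. For
nearest neighbour lattices the change occurs between degrees three and five.
The partner of $\sech^2x$ is an imaginary translate of it, and always exists.

Two questions are left open. Theorem~\ref{main} concerns small $\beta$. We have
removed this restriction for semilinear equations and, apart from a discrete
set of widths, for scalar cubic equations, but not for lattices of higher
degree. Also, our results concern existence only, and say nothing about the
stability of the partners.

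\end{document}
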